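# Phenomenological Renormalization with Guaranteed Bilateral Estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two estimates of the critical coupling of the simple cubic Ising lattice are constructed from the transfer-matrix gap of a periodic $L\times L\times\infty$ bar. They are proved to enclose the critical coupling for every even $L\ge4$, and the width of the enclosure is at most $(8+o(1))\ln^2L/L$. All constants are explicit, and no scaling hypothesis is used. The same gap is shown to provide a rigorous error bar for the result of any other renormalization scheme. The proofs rest on a lower bound for the temperature derivative of the gap. For the infinite lattice this bound gives $\xi\le(2+o(1))\,t^{-1}\ln(1/t)$, where $t=K_c-K>0$, so that the correlation length exponent satisfies $\nu\le1$.

## 1. Introduction

Finite-size scaling makes it possible to locate a critical point by studying small subsystems. In the phenomenological renormalization of Nightingale [1], the correlation lengths of two strips or bars are found from their transfer matrices and are required to be proportional to the widths. Dos Santos and Sneddon [2] and Binder [3] based similar schemes on other quantities.

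Yurishchev [4] compared a family of such equations. For the three-dimensional Ising model he found a pair whose roots lie on opposite sides of the critical coupling $K_c$, with errors less than half of Nightingale's. This bilateral convergence was inferred from bars of width $L\le4$. For the square lattice he also showed that the temperature derivative of the inverse correlation length at $K_c$ equals $-2$ at every width.

Accelerated schemes were later proposed by Roncaglia, Campos Venuti and Degli Esposti Boschi [5] and, for planar models, by Jacobsen [6]. Their convergence rates are derived from scaling assumptions. We know of no proof that any of the schemes of [1–6] converges in three dimensions, or that it errs on a definite side.

Rigorous bounds on $K_c$ have developed separately. The Simon–Lieb inequality [7] gives a convergent sequence of lower bounds, and the infrared bound [8] gives $K_c<0.253$. Qiu [9] recently proved $0.21642<K_c<0.22940$, which is a single interval and not a convergent sequence.

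A convergence rate requires an upper bound on the correlation length. The inequality of Aizenman and Graham [10], combined with [7, 8], gives $\nu\le2$. Adding the pointwise lower bound of Duminil-Copin and Panis [11] lowers this to $3/2$. In the construction below, these two bounds would give intervals of width $L^{-1/2}$ and $L^{-2/3}$, up to logarithms.

In the present study we obtain bilateral estimates that are valid at every even width and converge as $\ln^2L/L$. The main step is a differential inequality for the two-point function, which yields $\nu\le1$. It has the form of Menshikov's inequality for percolation [12] and of its random-cluster version [13], with the two-point function in place of the one-arm probability.

Li, Mei and Xia [14] describe recent bounds on the critical bubble diagram, due to Huang and to Chang, Liu, Ma and Xu, and also Huang's capacity estimates for random currents. We know these works only through [14], where the bubble bound is stated at $K_c$ with an unspecified constant. They are not used here, but the hitting estimate of Section 3.3 is of the same general kind and may overlap with them.

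Section 2 gives the equations and states the result. Section 3 derives the correlation inequalities on a finite graph, and Section 4 applies them to the simple cubic lattice. Section 5 summarizes what has and has not been established.

## 2. Equations for the bilateral estimates

We consider the Ising model in zero field, with weight $\exp(K\sum_{uv}\sigma_u\sigma_v)$ and $K>0$. Let $G_L(x,y)=\langle\sigma_x\sigma_y\rangle$ on the bar $L\times L\times\infty$. The bar is periodic in the two transverse directions, and $L\ge4$ is always even. Let $G_\infty$ be the two-point function of $\mathbb Z^3$, obtained with free boundary conditions.

The symmetric transfer matrix $T$ of the bar has eigenvalues $\lambda_1>\lambda_2\ge\dots>0$. The inverse correlation lengths are

$$\kappa_L=\ln\frac{\lambda_1}{\lambda_2},\qquad \kappa_\infty=-\lim_{j\to\infty}\frac1j\ln G_\infty(0,je_3).\tag{1}$$

The critical coupling is $K_c=\sup\{K:\kappa_\infty(K)>0\}$. It coincides with the onset of spontaneous magnetization [15], and $K_c<1/3$ by [8].

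Nightingale's equation is

$$L\kappa_L(K)=L'\kappa_{L'}(K).\tag{2}$$

Our estimates use the same quantity, but for a single bar. The lower estimate $K_L^-$ is the root of

$$(L/2-1)\,\kappa_L(K)=\ln(6KL^2).\tag{3}$$

This root exists and is unique, because $\kappa_L$ is continuous and nonincreasing in $K$ (Section 4.1).

For the upper estimate we introduce the function

$$\Phi(\kappa)=2\kappa\left[3+\ln(1+2/\kappa)\right],\qquad\Phi(0)=0.\tag{4}$$

It is increasing, since $\Phi'(\kappa)\ge4+2\ln(1+2/\kappa)$. We put

$$K_L^+=\min_{K>0}\left[K+\Phi(\kappa_L(K))\right].\tag{5}$$

The stationarity condition in (5) is $\Phi'(\kappa_L)\,\dot\kappa_L=-1$, where the dot denotes $\partial/\partial K$.

**Theorem.** *Let $L\ge4$ be even and let $k_L=2\ln(2L^2)/(L-2)$.*

*(i) The two estimates enclose the critical coupling:*

$$K_L^-\le K_c\le K_L^+,\qquad K_L^+-K_L^-\le\Phi(k_L)=(8+o(1))\frac{\ln^2L}{L}.\tag{6}$$

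*(ii) For any $\hat K>0$, with $\hat\kappa=\kappa_L(\hat K)$,*

$$-\Phi(\hat\kappa)\le\hat K-K_c\le\Phi(k_L)+\frac{k_L+4/\hat\kappa}{L^2}.\tag{7}$$

*(iii) For every $K<K_c$,*

$$K_c-K\le\Phi(\kappa_\infty(K)).\tag{8}$$

*Hence $1/\kappa_\infty\le(2+o(1))\,t^{-1}\ln(1/t)$ as $t=K_c-K\downarrow0$.*

The proof uses the Griffiths and FKG inequalities [16], and Ginibre's comparison $|\langle\sigma_u\sigma_v\rangle_J|\le\langle\sigma_u\sigma_v\rangle_{|J|}$ for couplings of arbitrary sign [17]. It also uses the following two standard bounds.

On a finite graph with two-point function $G$, let $G_S$ be the two-point function of the subgraph induced on a set $S$ of sites. We set $G_S=0$ if either argument lies outside $S$. The Simon–Lieb inequality [7], in the form of [18, Lemma 2.7], states that

$$G(y,z)\le K\sum_{u\in S,\ v\notin S,\ u\sim v}G_S(y,u)\,G(v,z)\qquad(y\in S,\ z\notin S).\tag{9}$$

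On a torus with even sides, the infrared bound [8] states that

$$\hat G(k)=\sum_xG(0,x)e^{ik\cdot x}\le\frac1{2K\varepsilon(k)},\qquad\varepsilon(k)=\sum_{i=1}^3(1-\cos k_i),\quad k\ne0.\tag{10}$$

## 3. Ising model on a finite graph

In Sections 3.1–3.3 the graph $(V,E)$ is the torus $L\times L\times M$, with $M\ge4$ even. The bubble diagram $B=\sum_zG(v,z)^2$ is then independent of $v$. We bound the convolution $\sum_zG(x,z)G(z,y)$ from above and from below. Both bounds are proportional to $B$, which therefore cancels.

### 3.1. Random currents

A current $n$ assigns a nonnegative integer to each bond and has weight $w(n)=\prod_eK^{n_e}/n_e!$. Its source set $\partial n$ consists of the sites at which the incident values have an odd sum. We write $xy$ for the symmetric difference $\{x\}\triangle\{y\}$, and $Z^\alpha$ for the total weight of the currents with source set $\alpha$. Then $G(x,y)=Z^{xy}/Z^\varnothing$.

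For a function $F$ of the sum of two currents, put

$$[F]^{\alpha,\beta}=(Z^\varnothing)^{-2}\sum_{\partial n=\alpha,\ \partial n'=\beta}w(n)\,w(n')\,F(n+n').$$

Let $P^{\alpha,\beta}$ be the corresponding probability measure. Events are identified with their indicators. We write $x\leftrightarrow y$ if $x$ and $y$ are joined by bonds on which $n+n'>0$, and $C_x$ for the set of sites joined to $x$.

The switching lemma [19] reads

$$[F\cdot\mathbf 1(x\leftrightarrow y)]^{\alpha,\varnothing}=[F]^{\alpha\triangle xy,\,xy}.\tag{11}$$

In particular,

$$[x\leftrightarrow y]^{\varnothing,\varnothing}=G(x,y)^2,\qquad[z\in C_x]^{xy,\varnothing}=G(x,z)G(z,y).\tag{12}$$

We also use the following factorization repeatedly. When a cluster is prescribed as a set of sites, all bonds leaving it carry zero current. The sum over currents then splits into a factor from inside the cluster and a factor from outside.

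### 3.2. Upper bound on the convolution

The bound in this subsection is a special case of the Aizenman–Graham inequality [10]. We derive it in the form we need.

Let $x\ne y$. Consider the event that $x,v$ lie in one cluster and $y,u$ lie in another, and let $\Pi(xv|yu)$ be its weight under $[\,\cdot\,]^{xv\triangle yu,\varnothing}$. Factorization over $C_y$ gives

$$\Pi(xv|yu)=[G_{V\setminus C_y}(x,v)]^{yu,\varnothing}.\tag{13}$$

By (11),

$$\langle\sigma_x\sigma_y\sigma_u\sigma_v\rangle-G(x,y)G(u,v)=[u\not\leftrightarrow v]^{xy\triangle uv,\varnothing}.$$

Every cluster contains an even number of sources. If $u$ and $v$ are not joined, one of them is therefore joined to $x$ and the other to $y$. Summing over bonds, we obtain

$$\dot G(x,y)=\sum_{(u,v)}\Pi(xv|yu),\tag{14}$$

where $(u,v)$ runs over ordered pairs of neighbours.

Now fix a site $z$ and a pair of currents with sources $xz$ and $\varnothing$, so that $z\in C_x$. If $y\notin C_x$, we bound $G(y,z)$ by (9) with $S=V\setminus C_x$. If $y\in C_x$, we leave $G(y,z)$ as it is. Summing over the currents and using (12) gives

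$$G(x,z)G(z,y)\le G(x,y)G(y,z)^2+K\sum_{(u,v)}G(v,z)\,[\mathbf 1(v\in C_x)\,G_{V\setminus C_x}(y,u)]^{xz,\varnothing}.$$

By (11), the last bracket equals $[G_{V\setminus C_x}(y,u)]^{xv,vz}$. This is the weight of the pairs with sources $xv\triangle yu$ and $vz$ in which $x,v,z$ lie in one cluster and $y,u$ lie in another. Factorizing over $C_y$ instead of $C_x$, we find that it equals

$$[G_{V\setminus C_y}(x,v)\,G_{V\setminus C_y}(v,z)]^{yu,\varnothing}\le G(v,z)\,\Pi(xv|yu).$$

The last step uses the Griffiths inequality and (13). Summation over $z$, together with (14), gives

$$\sum_zG(x,z)G(z,y)\le B\left[G(x,y)+K\dot G(x,y)\right].\tag{15}$$

### 3.3. Lower bound on the convolution

By (12), the convolution equals $G(x,y)$ times the mean size of $C_x$ under $P^{xy,\varnothing}$. This cluster contains a path from $x$ to $y$, and we shall count the sites attached to that path. The difficulty is that revealing the path changes the law of the first current. The following lemma shows that this costs at most a factor of two.

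**Lemma 1.** *Let $\Gamma\subset V$. For $i=1,2$, let $E_i$ be obtained from $E$ by deleting some bonds, each with an endpoint in $\Gamma$. Let $\alpha_i\subset\Gamma$ be the source set of at least one current on $E_i$. A current of type $i$ is a random current on $E_i$ with source set $\alpha_i$ and law proportional to $w$. Let $p_{ij}$ be the probability that a given site $z$ is joined to $\Gamma$ in the sum of two independent currents of types $i$ and $j$. Then $p_{22}\le2p_{12}$.*

*Proof.* We may assume that $z\notin\Gamma$. Let $D$ be a set of sites containing $z$ and disjoint from $\Gamma$. It contains no sources, and no bond inside it has been deleted. The probability that $C_z=D$ therefore factorizes as $W(D)\,r_i(D)\,r_j(D)$.

Here $W(D)$ is the weight of the pairs of sourceless currents inside $D$ whose sum connects $D$. It does not depend on the types. The factor $r_i(D)$ is the probability that a current of type $i$ vanishes on all bonds touching $D$.

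Thus $1-p_{ij}=\sum_DW r_ir_j$, and the Cauchy–Schwarz inequality gives

$$1-p_{12}\le\sqrt{(1-p_{11})(1-p_{22})}\le\sqrt{1-p_{22}}\le1-p_{22}/2.\qquad\square$$

We first apply the lemma with $E_1=E_2=E$, $\Gamma=\{z,a\}$, $\alpha_1=\varnothing$ and $\alpha_2=za$, taking $a'$ as the given site. Together with (11) and (12), it gives

$$\begin{aligned}P^{\varnothing,\varnothing}(z\leftrightarrow a,\ z\leftrightarrow a')&=G(z,a)^2\,P^{za,za}(a'\leftrightarrow z)\\&\le2G(z,a)^2\,P^{za,\varnothing}(a'\leftrightarrow z)=2G(z,a)G(a,a')G(a',z).\end{aligned}\tag{16}$$

This three-point bound is known; see [20, Appendix A].

Call a set of sites with a fixed third coordinate a layer, and put

$$\Lambda=\sum_{j\in\mathbb Z/M\mathbb Z}\ \max_{z:\,z_3=j}G(0,z).$$

Let $A$ be a nonempty set with at most one site in each layer. Then $\sum_{a'\in A}G(a,a')\le\Lambda$ for every $a$.

Under $P^{\varnothing,\varnothing}$, the number of sites of $A$ joined to $z$ has mean $\sum_{a\in A}G(z,a)^2$. By (16) and the inequality $2G(z,a)G(z,a')\le G(z,a)^2+G(z,a')^2$, its second moment is at most $2\Lambda\sum_{a\in A}G(z,a)^2$. The second-moment inequality yields

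$$P^{\varnothing,\varnothing}(z\leftrightarrow A)\ge\frac1{2\Lambda}\sum_{a\in A}G(z,a)^2.\tag{17}$$

Now take $x=0$ and $y=Ne_3$ with $1\le N\le M/2$, and sample $(n,n')$ from $P^{xy,\varnothing}$. We reveal a path in $n$ as follows. Fix an order of the bonds and start at $x$. At the current site, read the values of $n$ on the unread incident bonds, in order, until an odd value appears, and cross that bond. Stop on first reaching $y$.

When the walk arrives at a site $v\ne y$, the unread part of $n$ has source set $vy$. An unread odd bond at $v$ therefore exists, and the procedure ends at $y$.

Let $\Gamma$ be the set of visited sites and $E_1$ the set of unread bonds. Every bond that has been read touches $\Gamma$. Given the record of the exploration, the restriction of $n$ to $E_1$ is a sourceless current with law proportional to $w$, and it is independent of $n'$.

Since $\Gamma\subset C_x$, Lemma 1 with $E_2=E$ and $\alpha_1=\alpha_2=\varnothing$ gives

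$$P^{xy,\varnothing}(z\in C_x\mid\text{record})\ge\tfrac12P^{\varnothing,\varnothing}(z\leftrightarrow\Gamma).$$

On the right, $\Gamma$ is treated as a fixed set.

The path meets at least $N+1$ layers, so $\Gamma$ contains a set $A$ of $N+1$ sites in different layers. We apply (17) to this set, sum over $z$, and average over the record. By (12),

$$\sum_zG(x,z)G(z,y)\ge G(x,y)\,\frac{(N+1)B}{4\Lambda}.$$

Comparison with (15) gives the main inequality of this paper:

$$1+K\frac{\partial}{\partial K}\ln G(0,Ne_3)\ge\frac{N+1}{4\Lambda}.\tag{18}$$

### 3.4. Two-sheeted covers

To pass from a bar to the infinite lattice, we compare a graph with its double cover. The comparison of fibre sums for arbitrary finite covers is due to Watanabe [21, Theorem 6.7], and a related inequality for partition functions is due to Ruozzi [22]. We include a short proof of the case we need.

Let $(V,E)$ be any finite graph, with a sign $s_e=\pm1$ on each bond. The cover has sites $(u,1)$ and $(u,2)$. Each bond is lifted to two bonds, which stay within the sheets if $s_e=1$ and join opposite sheets if $s_e=-1$. Let $\tilde G$ be the two-point function of the cover.

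**Lemma 2.** $G(x,y)\le\tilde G((x,1),(y,1))+\tilde G((x,1),(y,2))$.

*Proof.* Put $a_u=(\sigma_{u,1}+\sigma_{u,2})/2$ and $b_u=(\sigma_{u,1}-\sigma_{u,2})/2$. The two lifts of a bond $e=uv$ contribute $2K(a_ua_v+s_eb_ub_v)$ to the exponent.

Given $U=\{u:a_u\ne0\}$, the variables $a$ form an Ising model on $U$ with coupling $2K$. The variables $b$ form one on $V\setminus U$ with couplings $2Ks_e$. Denote their partition functions by $Z(U)$ and $Z_s(V\setminus U)$. The law of $U$ is then

$$\mu_s(U)\propto Z(U)\,Z_s(V\setminus U).$$

For couplings $J=(J_e)$, let $f(J)$ be the logarithm of the average of $\exp\sum_eJ_e\sigma_u\sigma_v$ over all spin configurations. Let $J^U$ equal $2K$ on bonds inside $U$ and zero elsewhere. Then $\ln Z(U)=|U|\ln2+f(J^U)$.

By the Griffiths inequalities, $f$ has nonnegative first and second partial derivatives for $J\ge0$. Moreover $J^{U\cap U'}=\min(J^U,J^{U'})$ and $J^{U\cup U'}\ge\max(J^U,J^{U'})$. Hence $\ln Z(U)$ is supermodular in $U$, and so is $\ln Z(V\setminus U)$. The law $\mu_1$, corresponding to $s\equiv1$, therefore satisfies the FKG lattice condition.

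By Ginibre's comparison, $f(sJ)-f(J)$ is nonincreasing in each $J_e\ge0$. It follows that the density $\mu_s/\mu_1\propto Z_s(V\setminus U)/Z(V\setminus U)$ is nondecreasing in $U$. The conditional mean of $a_xa_y$ given $U$ is also nondecreasing in $U$.

The FKG inequality now shows that $\langle a_xa_y\rangle$ is at least its value for $s\equiv1$, which is $\frac12G(x,y)$. By the symmetry that exchanges the sheets, $\langle a_xa_y\rangle$ is half the right-hand side of the lemma. $\square$

## 4. Three-dimensional Ising lattice

### 4.1. Temperature derivative of the gap

Let $\Omega$ be the normalized leading eigenvector of $T$. For $z=(z_\perp,j)$,

$$G_L(0,z)=\big(\sigma_0\Omega,\ (T/\lambda_1)^{|j|}\sigma_{z_\perp}\Omega\big).$$

By spin-flip symmetry, the vectors $\sigma_{z_\perp}\Omega$ are orthogonal to $\Omega$. The Cauchy–Schwarz inequality and translation invariance give

$$G_L(0,z)\le G_L(0,je_3)\le e^{-\kappa_L|j|}.\tag{19}$$

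The layer sums have the spectral representation

$$S_L(j)=\sum_{z_\perp}G_L(0,(z_\perp,j))=\sum_i\rho_ie^{-m_i|j|},\qquad\rho_i\ge0,\quad m_i\ge\kappa_L.\tag{20}$$

Both $S_L(j)$ and $G_L(0,je_3)$ decay exactly at the rate $\kappa_L$, by an argument of Lebowitz [23]. Let $X$ be the total spin of a layer, and let $g$ be the ratio of a normalized second eigenvector to $\Omega$. For small $\delta>0$, both $X+\delta g$ and $X-\delta g$ are increasing functions of the spins. Apply the FKG inequality to one of them in layer $0$ and the other in layer $j$, and add the two possible choices. The result is

$$\delta^2e^{-\kappa_L|j|}\le L^2S_L(j)\le L^4G_L(0,je_3).$$

In particular, $\kappa_L$ is nonincreasing in $K$, by the Griffiths inequalities. It is also locally Lipschitz, since $T$ is a smooth family of positive definite matrices.

On the torus of length $M$, the trace formula bounds the two-point function by $Ce^{-\kappa_L\min(j,M-j)}$ for $0\le j\le M$, with $C$ independent of $M$. Sums over the torus therefore converge to sums over the bar as $M\to\infty$. By (19), $\Lambda$ tends to

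$$\Lambda_L=\sum_{j\in\mathbb Z}G_L(0,je_3).$$

Divide (18) by $K$ and integrate from $K_1$ to $K_2$. Let $M\to\infty$, then divide by $N$ and let $N\to\infty$. This gives

$$\kappa_L(K_1)-\kappa_L(K_2)\ge\int_{K_1}^{K_2}\frac{dK}{4K\Lambda_L(K)}.\tag{21}$$

It remains to bound $\Lambda_L$. Write $c=\coth(\kappa_L/2)$. As in Sokal's work [24], we combine (20) with the infrared bound, here at $k=(0,0,\pi)$. The susceptibility then satisfies

$$\chi_L=\sum_i\rho_i\coth\frac{m_i}2\le c^2\sum_i\rho_i\tanh\frac{m_i}2=c^2\,\hat G_L(0,0,\pi)\le\frac{c^2}{4K}.\tag{22}$$

Next, $\Lambda_L=L^{-2}\sum_q\hat G_L(q,0)$, where $q=2\pi p/L$ and $p$ runs over the integer points of $(-L/2,L/2]^2$. Each term is at most $\chi_L$, and each term with $q\ne0$ also obeys (10).

We have $\varepsilon(q,0)\ge8|p|^2/L^2$, and there are at most $8r$ points with $|p|_\infty=r$. With $r_0=L/(2c)$, it follows that

$$K\Lambda_L\le\frac{c^2}{4L^2}+\sum_{r=1}^{L/2}8r\min\Big\{\frac{c^2}{4L^2},\frac1{16r^2}\Big\}=\frac{c^2}{4L^2}+\frac12\sum_{r=1}^{L/2}\frac r{\max(r,r_0)^2}.$$

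In the last sum, the terms with $r\le r_0$ contribute at most $1$. The remaining terms contribute at most $1+\ln(L/2r_0)=1+\ln c$. Substituting in (21), we obtain for almost every $K$

$$-\dot\kappa_L\ge\left[4+2\ln\coth\frac{\kappa_L}2+\frac1{L^2}\coth^2\frac{\kappa_L}2\right]^{-1}.\tag{23}$$

Since $\coth(s/2)\le1+2/s$, this implies $-\dot\kappa_L\ge[10+2\ln(2L+1)]^{-1}$ wherever $L\kappa_L\ge1$. This is the three-dimensional counterpart of the exact relation $\dot\kappa_L(K_c)=-2$ for strips [4].

Inequality (23) involves $\kappa_L$ alone and can be integrated. The derivative of

$$\Psi(s)=\Phi(s)+L^{-2}\left[s-2\coth(s/2)\right]$$

at $s=\kappa_L$ is at least the expression in brackets in (23). Therefore $\frac d{dK}\Psi(\kappa_L)\le-1$ almost everywhere. Using $1\le\coth(s/2)\le1+2/s$, we find for all $K<K'$

$$K'-K\le\Phi(\kappa_L(K))+\frac{\kappa_L(K)+4/\kappa_L(K')}{L^2}.\tag{24}$$

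### 4.2. Comparison of different widths

The bound $G_L(0,z)\le e^{-\kappa_L|z_3|}$ also holds for $L=\infty$. Indeed, the Griffiths inequality gives $G_\infty(0,z)^2\le G_\infty(0,2z_3e_3)$, and $G_\infty(0,je_3)$ is supermultiplicative in $j$.

Let $\ell\ge4$ be even, let $R=\ell/2-1$, and let $Q=\{-R,\dots,R\}^3$. This cube is an induced subgraph of every bar of width at least $\ell$, and of $\mathbb Z^3$. Let $L_1,L_2\ge\ell$ be two widths, either of which may be infinite.

By the symmetry of the cube and the Griffiths inequality,

$$\varphi:=K\sum_{u\in Q,\ v\notin Q,\ u\sim v}G_Q(0,u)=6K\sum_{u\in Q,\ u_3=R}G_Q(0,u)\le6K\ell^2e^{-R\kappa_{L_1}}.$$

We now iterate (9) in the system of width $L_2$, using translates of $Q$. Each step gives a factor $\varphi$ and changes the third coordinate by at most $R+1$. Hence $G_{L_2}(0,z)\le\varphi^{\lfloor|z_3|/(R+1)\rfloor}$, and so

$$\kappa_{L_2}\ge\Big(1-\frac2\ell\Big)\kappa_{L_1}-\frac2\ell\ln(6K\ell^2).\tag{25}$$

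Take $\ell=L$, with $(L_1,L_2)$ equal to $(L,\infty)$ and then to $(\infty,L)$. Since $\kappa_\infty\le-\ln\tanh K$ is finite, the two inequalities show that $\kappa_L\to\kappa_\infty$ as $L\to\infty$.

Doubling one period of a torus produces a two-sheeted cover, with $s_e=-1$ on the bonds that cross a seam. We apply Lemma 2 in each transverse direction, sum over a layer, and let $M\to\infty$. This gives $S_{2L}(j)\ge S_L(j)$, and hence $\kappa_{2L}\le\kappa_L$. Repeated doubling yields

$$\kappa_\infty(K)\le\kappa_L(K).\tag{26}$$

### 4.3. Proof of the theorem

We begin with (iii). Take $K<K'<K_c$ in (24) and let $L\to\infty$. Since $\kappa_L(K')\to\kappa_\infty(K')>0$, the last term vanishes. Letting $K'\uparrow K_c$ gives (8). The stated asymptotic bound follows because $\Phi(\kappa)\sim2\kappa\ln(1/\kappa)$ as $\kappa\to0$.

By (8), (26) and the monotonicity of $\Phi$,

$$K_c\le K+\Phi(\kappa_L(K))$$

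for $K<K_c$. For $K\ge K_c$ this inequality is trivial. We have thus proved $K_c\le K_L^+$ and the left inequality in (7).

If $K<K_L^-$, the left side of (3) exceeds the right side. Then (25), with $L_1=\ell=L$ and $L_2=\infty$, gives $\kappa_\infty(K)>0$. Therefore $K_L^-\le K_c$.

In particular $K_L^-<1/3$, and (3) gives $\kappa_L(K_L^-)\le k_L$. Choosing $K=K_L^-$ in (5) yields $K_L^+\le K_L^-+\Phi(k_L)$. This completes the proof of (i).

The right inequality in (7) is trivial when $\hat K\le K_L^-$. Otherwise we apply (24) with $K=K_L^-$ and $K'=\hat K$, and use $\hat K-K_c\le\hat K-K_L^-$. This proves (ii). $\square$

### 4.4. Consequences for other schemes

Let $\hat K$ be a root of any renormalization equation, for example one of those in [4]. Inequality (7) turns the single eigenvalue ratio $\kappa_L(\hat K)$ into a rigorous error bar. The error is $O(\ln^2L/L)$ whenever $L\kappa_L(\hat K)$ lies between constant multiples of $\ln^{-2}L$ and $\ln L$. This condition can be checked on the finite bar.

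One may also replace $\hat K$ by the nearest point of $[K_L^-,K_L^+]$. By (6), this never increases the error, and the new error is at most $\Phi(k_L)$. Every existing scheme thus has a version that is at least as accurate and converges unconditionally.

For Nightingale's equation, one side needs no condition. Let $L=2L'$ with $L'\ge6$ even, and let $\hat K\le K_c$ be a root of (2). Denote the common value of the two sides by $Y$. Inequality (25) with $L_1=\ell=L'$ and $L_2=L$ gives

$$Y\le\frac{4\ln(2L'^2)}{1-4/L'}.$$

By (7), no root of (2) with $L=2L'$ lies more than $O(\ln^2L/L)$ below $K_c$.

The rate in (6) is a guarantee, and the estimates themselves may converge faster. If $\kappa_\infty\ge a(K_c-K)^\nu$ near $K_c$ for some $a>0$, then (26) gives

$$K_c-K_L^-\le(k_L/a)^{1/\nu}$$

for large $L$. The lower estimate therefore follows the true exponent, up to a logarithm, without its value being supplied.

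## 5. Conclusions

Bilateral convergence for the three-dimensional Ising model was observed in [4] on bars of width at most four. For the estimates (3) and (5) it has been proved at every even width, with explicit constants and the rate $\ln^2L/L$. The same transfer-matrix gap certifies the results of other schemes.

A second result concerns the infinite lattice. Its correlation length grows at most as $t^{-1}\ln(1/t)$ when the critical point is approached from high temperatures. This gives $\nu\le1$, that is, $y_t\ge1$, in place of the bound $\nu\le3/2$ that follows from [7, 8, 10, 11].

These improvements concern what can be proved, not numerical accuracy at small sizes. The guaranteed width (6) is much larger than the interval of [9] at any width for which the transfer matrix can be diagonalized. Scaling theory also predicts that crossing estimates have errors of order $L^{-1/\nu-\omega}$, where $\omega$ is the correction-to-scaling exponent, which is smaller than (6). We have not proved that prediction, nor that the unmodified equations of [4] always give estimates on opposite sides of $K_c$.
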